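\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bo}{\mathbf{o}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ab}{Ab}

\title{Interlacing Polynomials and Three-Pavings of Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcus, Spielman and Srivastava showed that projections with constant diagonal $\frac12$ can be paved by a bounded number of blocks. Two blocks are known to fail and four to suffice. We prove that three suffice, which answers a question of Casazza and Tremain. We also lower the constant in Weaver's statement $KS_2$ from $\eta>4$ to $\eta>3$, and we split Parseval frames into an asymptotically optimal number of frames. The method is to carry along a recursion a stronger property, which concerns interlacing pairs of auxiliary polynomials.
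\end{abstract}

\maketitle

\section{Introduction}
This article is about three closely related objects: frames, projections and real-rooted polynomials. To a family of vectors one attaches its Gram matrix. Splitting the family into well-conditioned pieces amounts to \emph{paving} a matrix, that is, to partitioning its index set so that all diagonal blocks have small norm. The average characteristic polynomial of all pavings has only real roots, and its largest root bounds the quality of the best paving. We review these constructions in Section \ref{sec:prelim}.

The existence of good pavings is equivalent to the Kadison--Singer problem \cite{And,Wea}, solved by Marcus, Spielman and Srivastava \cite{MSS2}. The central case is that of projections with constant diagonal $\frac12$, to which all others reduce \cite{CEKP}. Their proof does not tell how many blocks are needed to bound the norms away from $1$, uniformly in the dimension. Casazza, Edidin, Kalra and Paulsen \cite{CEKP} showed that two are not enough, and explicit examples were given in \cite{CFMT}. Among the problems left open by \cite{MSS2}, Casazza and Tremain \cite{CT} asked about three. In the language of frames the question reads:
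\begin{quote}
\emph{Is every unit norm $2$-tight frame a union of three Riesz sequences, with bounds that do not depend on the dimension?}
\end{quote}

The closest earlier result is due to Leake and Ravichandran \cite{LR}. They pave by $r$ blocks all positive contractions whose diagonal is at most $\delta<(r-1)^2/r^2$. Thus four blocks suffice for the diagonal $\frac12$, whereas for three blocks their range ends at $\frac49$. For two blocks it ends at $\frac14$, a value first reached by Bownik, Casazza, Marcus and Speegle \cite{BCMS}. In terms of Weaver's statement $KS_2$ this means that every $\eta>4$ is allowed, compared with $\eta=18$ in \cite{MSS2}. To our knowledge these are the best ranges obtained so far.

Our approach resembles a scheme that Higashitani, Kummer and Micha{\l}ek \cite{HKM} applied to Ehrhart polynomials. They locate roots by placing a polynomial in a recursively defined family and proving a stronger statement, which involves interlacing auxiliary polynomials and is inherited along the recursion. Our steps are:
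\begin{enumerate}
\item Reduce the paving problem to the largest root of one polynomial. Here we use interlacing families, as in \cite{MSS2,LR}; see Proposition \ref{prop:family}.
\item Obtain that polynomial by a recursion which removes one variable at a time; see Section \ref{sec:rec}.
\item For each remaining variable consider the restriction $f$ to a line in that direction and the interlacing pair $f$, $cf-f'$. Show that a bound on the roots of these pairs is inherited; see Lemmas \ref{lem:step1} and \ref{lem:step2}.
\end{enumerate}
The third step refines the barrier method of \cite{BSS,MSS2,LR}. There, all logarithmic derivatives are tested at one common point. We test each of them at its own point, closer to the roots. This retains a fact that a common test point forgets: at the start of the recursion all roots of $f$ coincide.

We obtain the following results.
\begin{itemize}
\item Every unit norm $2$-tight frame splits into three Riesz sequences with lower bound $10^{-5}$ (Corollary \ref{cor:three}). So the question of \cite{CT} has a positive answer, and the least number of blocks for projections with diagonal $\frac12$ is exactly three.
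\item More generally, for $r\geq3$ every unit norm Bessel sequence with bound $\frac{r+1}{2}$ splits into $r$ Riesz sequences with uniform bounds (Theorem \ref{thm:riesz}, Corollary \ref{cor:feich}).
\item $KS_2$ holds for every $\eta>3$ (Corollary \ref{cor:weaver}).
\item A Parseval frame with squared norms at most $\delta<\frac1{r+1}$ splits into $r$ frames with uniform bounds (Corollary \ref{cor:frames}). For $\delta>\frac1r$ this is false.
\end{itemize}
We have not tried to optimize the constant $10^{-5}$. Whether $KS_2$ holds for $2<\eta\leq3$ is not decided here.

\section{Preliminaries}\label{sec:prelim}
\subsection{Frames, projections and pavings}
A family $(v_i)_{i\in\mathcal I}$ in a Hilbert space is a \emph{Bessel sequence} with bound $B$ if $\sum v_iv_i^*\preceq BI$. It is a \emph{frame} with lower bound $A>0$ if moreover $\sum v_iv_i^*\succeq AI$. It is \emph{$B$-tight} if $\sum v_iv_i^*=BI$, and \emph{Parseval} if it is $1$-tight. The Gram matrix $G$ of a Bessel sequence has the same norm as $\sum v_iv_i^*$, and for a Parseval frame it is a projection. A Bessel sequence is a \emph{Riesz sequence} with lower bound $A>0$ if $G\succeq AI$.

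A \emph{positive contraction} is an operator $P$ on $\ell^2(\mathcal I)$ with $0\preceq P\preceq I$. We write $P[T]$ for the principal submatrix indexed by $T\subseteq\mathcal I$. The empty matrix has norm $0$ and determinant $1$.

\begin{df}[pattern]
Let $r\geq2$ and $k\in\{1,r-1\}$. An \emph{$(r,k)$-pattern} on $\mathcal I$ is a sequence of subsets $T_1,\dots,T_r\subseteq\mathcal I$ such that every index is missing from exactly $k$ of them.
\end{df}
An $(r,r-1)$-pattern is a partition, possibly with empty parts. An $(r,1)$-pattern consists of the complements of the parts of a partition. Our bounds will be expressed through
\[
\kappa(q,\delta)=\Bigl(\sqrt{q(1-\delta)}-\sqrt{\delta(1-q)}\Bigr)^2,
\]
which is positive for $0<\delta<q<1$.

\subsection{Stable Polynomials}
A real polynomial $p$ in $m$ variables is \emph{stable} if it does not vanish when all variables have positive imaginary part. For $m=1$ this means that $p$ is nonzero and real-rooted. The following operations turn a stable polynomial into a stable one or into zero \cite[\S2]{Wag}: differentiating in a direction from $\RR^m_{\geq0}$, giving a real value to a variable, and passing to $p(y+su+tv)\in\RR[s,t]$ for $y\in\RR^m$ and $u,v\in\RR^m_{\geq0}$.

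We need the following consequence of the theorem of Helton and Vinnikov \cite{HV}.

\begin{thm}[{\cite[Cor.~6.7]{BB10}}]\label{thm:HV}
A stable polynomial in $\RR[s,t]$ of total degree $d\geq1$ equals $\pm\det(sA+tB+C)$ for some real symmetric $d\times d$ matrices $A,B,C$ with $A,B\succeq0$.
\end{thm}

\begin{df}[points above the roots, barrier function]
For a stable $p$ let $\Ab(p)$ be the set of $y\in\RR^m$ such that $p>0$ on $y+\RR^m_{\geq0}$. On this set we put $\Phi^p_i=\partial_ip/p$.
\end{df}

The next two lemmas are standard, cf.~\cite[\S5]{MSS2}. We denote the coordinate vectors by $e_i$.

\begin{lem}\label{lem:det}
Let $p$ be stable, $y\in\Ab(p)$ and $u,v\in\RR^m_{\geq0}$. There are real symmetric matrices $U,V\succeq0$ with
\[
p(y+su+tv)=p(y)\det(I+sU+tV).
\]
\end{lem}
\begin{proof}
If the left side is constant, take $U=V=0$. Otherwise write it as in Theorem \ref{thm:HV}. Its part of top degree is $\pm\det(sA+tB)\neq0$, so $A+B\succ0$. The matrix $C+t(A+B)$ is invertible for all $t\geq0$ and positive definite for large $t$. Hence $C\succ0$, and we take $U=C^{-1/2}AC^{-1/2}$ and $V=C^{-1/2}BC^{-1/2}$.
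\end{proof}

\begin{lem}\label{lem:above}
Let $p$ be stable and $y\in\Ab(p)$.
\begin{enumerate}[(i)]
\item If $\theta\geq0$ and $p(y-se_i)\neq0$ for $0\leq s\leq\theta$, then $y-\theta e_i\in\Ab(p)$.
\item If $\partial_ip$ is not the zero polynomial, then $y\in\Ab(\partial_ip)$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:det} with $u=e_i$ and any $v\in\RR^m_{\geq0}$. In (i) we have $I-\theta U\succ0$, so $p(y-\theta e_i+v)>0$. For (ii) note that $\Phi_i^p(y+v)=\tr U(I+V)^{-1}$ lies between $0$ and $\Phi^p_i(y)=\tr U$. The same holds at every point of $\Ab(p)$. So if $\Phi^p_i$ vanished at such a point, then $\partial_ip$ would vanish on a translated orthant, hence identically.
\end{proof}

\subsection{Interlacing Polynomials}
Two real-rooted polynomials \emph{interlace} if their roots weakly alternate. We use the following well-known fact; see \cite[\S3]{CS} and \cite[\S4]{MSS1}.

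\begin{lem}\label{lem:common}
Let $f_1,\dots,f_m\in\RR[x]$ have the same positive degree and positive leading coefficients. Suppose that all their linear combinations with positive coefficients are real-rooted. Then the $f_i$ are real-rooted and have a common interlacer, and the largest root of some $f_i$ is at most the largest root of $f_1+\dots+f_m$.
\end{lem}

For a Hermitian $n\times n$ matrix $X$ put
\[
R_X(x)=\sum_{(T_1,\dots,T_r)}\ \prod_{a=1}^r\det(xI+X[T_a]),
\]
where the sum is over all $(r,k)$-patterns on $[n]=\{1,\dots,n\}$. For $k=r-1$ this is a mixed determinant in the sense of \cite{BB08}, and the next proposition is from \cite{LR}. We give a proof that covers both values of $k$.

\begin{prop}\label{prop:family}
If $R_X(x)>0$ for all $x\geq0$, then there is an $(r,k)$-pattern with $X[T_a]\succ0$ for all $a$.
\end{prop}
\begin{proof}
Let $Z_a=\diag(z_{1a},\dots,z_{na})$. The polynomial $F=\prod_a\det(xI+X+Z_a)$ is stable and has degree one in each $z_{ia}$. Encode a pattern by the $k$-element sets $D_i=\{a:i\notin T_a\}$. For numbers $\mu_{ia}\geq0$ we have
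\begin{equation}\label{eq:weights}
\prod_{i=1}^n\frac1{k!}\Bigl(\sum_{a}\mu_{ia}\frac{\partial}{\partial z_{ia}}\Bigr)^kF\,\Big|_{z=0}
=\sum_{D_1,\dots,D_n}\ \prod_{i}\prod_{a\in D_i}\mu_{ia}\cdot\prod_a\det(xI+X[T_a]),
\end{equation}
so the right side is real-rooted or zero.

Fix $D_1,\dots,D_{j-1}$. Let $f_D$ be the sum of those terms of $R_X$ that have these initial sets and $D_j=D$. In \eqref{eq:weights} let $(\mu_{ia})_a$ be the indicator vector of $D_i$ for $i<j$, and let $\mu_{ia}=1$ for $i>j$. We see that $\sum_D(\prod_{a\in D}\mu_{ja})f_D$ is real-rooted for all positive $\mu_{ja}$. As $k\in\{1,r-1\}$, every positive combination of the $f_D$ has this form up to a scalar. Hence Lemma \ref{lem:common} lets us choose $D_1,D_2,\dots,D_n$ in turn without increasing the largest root. For the resulting pattern all roots of $\prod_a\det(xI+X[T_a])$ are negative.
\end{proof}

\section{A recursion for paving polynomials}\label{sec:rec}
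Fix $r$ and $k$, a Hermitian $n\times n$ matrix $X$, and $b>0$ with $X+bI\succ0$. Define
\begin{equation}\label{eq:rec}
p_0=\det\bigl(xI+X+b\diag(w_1,\dots,w_n)\bigr)^r,\qquad
p_j=\partial_j^k\,p_{j-1}\big|_{w_j=0}\quad(1\leq j\leq n).
\end{equation}
From now on $\partial_i$, $e_i$ and $\Phi_i$ refer to the variable $w_i$. The part of top degree of $p_0$ is $\prod_i(x+bw_i)^r$. Thus $p_j$ contains the monomial $x^{(r-k)j}\prod_{i>j}w_i^r$. It follows that $p_j$ is a stable polynomial in $x,w_{j+1},\dots,w_n$, of degree exactly $r$ in each of these $w_i$. By \eqref{eq:weights} with all $\mu_{ia}=b$ we have
\begin{equation}\label{eq:end}
p_n=(b^kk!)^nR_X.
\end{equation}

Whatever the set of remaining variables, let $\bo$ be the point with $x=0$ and all $w_i=1$. Then $\bo\in\Ab(p_0)$, and
\begin{equation}\label{eq:start}
p_0(\bo+se_i)=p_0(\bo)\,(1+K_{ii}s)^r,\qquad\text{where }K=b(X+bI)^{-1}.
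\end{equation}

\begin{df}[admissible number]
A number $q\in(0,1)$ is \emph{$(r,k)$-admissible} if $\bo\in\Ab(p_n)$ for all $n,X,b$ as above that satisfy $\max_iK_{ii}<q$.
\end{df}

\begin{prop}\label{prop:reduction}
Let $q$ be $(r,k)$-admissible and $0<\delta<q$. Every positive contraction $P$ with diagonal entries at most $\delta$ has an $(r,k)$-pattern with $\|P[T_a]\|\leq1-\kappa(q,\delta)$ for all $a$.
\end{prop}
\begin{proof}
Assume first that the index set is finite. Put $t=\sqrt{q\delta(1-\delta)/(1-q)}-\delta$. This number is positive since $\delta<q$, and
\[
\frac{q\,t(1+t)}{t+\delta}-t=q+\delta-2q\delta-(1-q)(t+\delta)-\frac{q\delta(1-\delta)}{t+\delta}=\kappa(q,\delta).
\]
Let $0<\kappa'<\kappa(q,\delta)$, $X=(1-\kappa')I-P$ and $b=t+\kappa'$. Then $X+bI=(1+t)I-P\succ0$. By convexity $(1+t-\mu)^{-1}\leq\frac{t+\mu}{t(1+t)}$ for $0\leq\mu\leq1$. Therefore
\[
K_{ii}\leq\frac{(t+\kappa')(t+\delta)}{t(1+t)}<q.
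\]
By admissibility, \eqref{eq:end} and Proposition \ref{prop:family}, some pattern satisfies $\|P[T_a]\|\leq1-\kappa'$ for all $a$. There are finitely many patterns, so we may let $\kappa'$ tend to $\kappa(q,\delta)$.

For an infinite index set the patterns form a compact product space. The required bound on a given finite subset of indices is a closed condition, and any finite number of these conditions can be met. Hence all can be met at once.
\end{proof}

The statement $\bo\in\Ab(p_j)$ is too weak for an induction on $j$. We strengthen it as follows.

\begin{df}[controlled variable]
Let $p$ be stable, $\theta\geq0$ and $c>0$. The variable $w_i$ is \emph{$(\theta,c)$-controlled} in $p$ if
\[
\bo-\theta e_i\in\Ab(p)\qquad\text{and}\qquad\Phi^p_i(\bo-\theta e_i)\leq c.
\]
\end{df}

\begin{rem}\label{rem:pair}
Let $\bo\in\Ab(p)$ and suppose that $f(s)=p(\bo+se_i)$ is not constant. The polynomials $f$ and $cf-f'$ interlace, and the latter has exactly one root to the right of all roots of $f$. Indeed, $f'/f$ decreases from $+\infty$ to $-\infty$ between consecutive roots of $f$, and from $+\infty$ to $0$ after the last one. By Lemma \ref{lem:above}(i), the variable $w_i$ is $(\theta,c)$-controlled precisely when all roots of this interlacing pair are at most $-\theta$. In particular, by \eqref{eq:start},
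\begin{equation}\label{eq:initial}
w_i\text{ is $(\theta,c)$-controlled in }p_0\quad\Longleftrightarrow\quad\frac1{K_{ii}}\geq\theta+\frac rc.
\end{equation}
The usual barrier method corresponds to $\theta=0$.
\end{rem}

\section{Partitions into frames}
We begin with $k=1$, where one pair $(\theta,c)$ serves throughout the recursion.

\begin{lem}\label{lem:step1}
Let $0<c<1$. Let $p$ be stable with $\partial_jp\neq0$, and suppose that $w_j$ is $(1,c)$-controlled in $p$. Put $\tilde p=\partial_jp|_{w_j=0}$. Then $\bo\in\Ab(\tilde p)$. Moreover, every $w_i$ with $i\neq j$ that is $(1,c)$-controlled in $p$ is $(1,c)$-controlled in $\tilde p$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:above}(ii) we have $\bo-e_j\in\Ab(\partial_jp)$, which gives the first claim.

Write $p(\bo+se_j+te_i)=p(\bo)\det(I+sU+tV)$ as in Lemma \ref{lem:det}. Since $w_j$ is controlled, $I-U\succ0$ and $\tr U(I-U)^{-1}<1$. Hence $U\prec\frac12I$, and likewise $V\prec\frac12I$. So $p(\bo-e_i-se_j)>0$ for $0\leq s\leq1$. By Lemma \ref{lem:above} the point $y=\bo-e_i-e_j$ lies in $\Ab(p)$ and in $\Ab(\partial_jp)$. In particular $\bo-e_i\in\Ab(\tilde p)$.

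Now apply Lemma \ref{lem:det} at $y$:
\[
p(y+se_j+te_i)=p(y)\det(I+sJ+tA).
\]
Put $\alpha=\tr A$, $\beta=\tr J>0$ and $h=\tr AJ\geq0$. The coefficients of $s$ and $st$ in the determinant are $\beta$ and $\alpha\beta-h$. Thus
\[
\Phi_i^{\tilde p}(\bo-e_i)=\alpha-h/\beta.
\]
The assumptions on $w_i$ and $w_j$ say that $\tr A(I+J)^{-1}\leq c$ and $\tr J(I+A)^{-1}\leq c$. The Cauchy--Schwarz inequality gives
\[
\alpha^2\leq\tr A(I+J)^{-1}\cdot\tr A(I+J)\leq c(\alpha+h),
\]
and in the same way $\beta^2\leq c(\beta+h)$. So $m=\max(\alpha,\beta)$ satisfies $m(m-c)\leq ch\leq h$. If $\alpha>c$, it follows that $\beta(\alpha-c)\leq m(m-c)\leq h$, that is, $\alpha-h/\beta\leq c$. If $\alpha\leq c$, the last inequality is clear.
\end{proof}

\begin{thm}\label{thm:frames}
Let $r\geq2$ and $0<\delta<\frac1{r+1}$. For every positive contraction $P$ on $\ell^2(\mathcal I)$ with diagonal entries at most $\delta$ there is a partition $\mathcal I=S_1\cup\dots\cup S_r$ with
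\[
\|P[\mathcal I\setminus S_a]\|\leq1-\frac{(\sqrt{1-\delta}-\sqrt{r\delta})^2}{r+1}\qquad\text{for all }a.
\]
\end{thm}
\begin{proof}
The subtracted term is $\kappa(\frac1{r+1},\delta)$. By Proposition \ref{prop:reduction} it suffices to show that $\frac1{r+1}$ is $(r,1)$-admissible. If all $K_{ii}<\frac1{r+1}$, then by \eqref{eq:initial} there is $c<1$ such that all $w_i$ are $(1,c)$-controlled in $p_0$. Applying Lemma \ref{lem:step1} for $j=1,\dots,n$ we get $\bo\in\Ab(p_n)$.
\end{proof}

\begin{cor}\label{cor:frames}
A Parseval frame with $\|v_i\|^2\leq\delta<\frac1{r+1}$ can be partitioned into $r$ frames, each with lower bound $(\sqrt{1-\delta}-\sqrt{r\delta})^2/(r+1)$.
\end{cor}
\begin{proof}
If $P$ is the Gram matrix, then $\|P[\mathcal I\setminus S_a]\|=\|I-\sum_{i\in S_a}v_iv_i^*\|$.
\end{proof}

\begin{cor}[$KS_2$ for $\eta>3$]\label{cor:weaver}
Let $\eta>3$. Every Bessel sequence with bound $\eta$ and $\|v_i\|\leq1$ can be partitioned into two Bessel sequences with bound $\eta-\frac13(\sqrt{\eta-1}-\sqrt2)^2$.
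\end{cor}
\begin{proof}
Apply Theorem \ref{thm:frames} with $r=2$ and $\delta=1/\eta$ to the Gram matrix divided by $\eta$.
\end{proof}

\section{Partitions into Riesz sequences}
We turn to $k=r-1$. Throughout this section $r\geq3$ and
\[
q_r=\frac{(r-1)^2}{r^2-\frac{24}{23}}.
\]
Note that $q_r>\frac{r-1}{r+1}$. In particular $q_3=\frac{92}{183}>\frac12$.

\begin{thm}\label{thm:riesz}
Let $0<\delta<q_r$. For every positive contraction $P$ on $\ell^2(\mathcal I)$ with diagonal entries at most $\delta$ there is a partition $\mathcal I=S_1\cup\dots\cup S_r$ with $\|P[S_a]\|\leq1-\kappa(q_r,\delta)$ for all $a$.
\end{thm}

This time we work with two pairs $(\theta,c)$, and a variable may pass from one to the other. Put
\[
\tau=\frac{24}{23(r-1)},\qquad c_\theta=\frac{(r-1)^2}{r-(r-1)\theta}\quad(0\leq\theta\leq\tau).
\]
Direct substitution gives
\begin{equation}\label{eq:const}
\begin{gathered}
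\tau+\frac r{c_\tau}=\frac1{q_r},\qquad
\tau c_\tau=\frac{24(r-1)}{23r-24}\leq\frac{16}{15},\\
\tau(c_\tau-c_0)=\frac{576(r-1)}{23r(23r-24)}\leq\frac{128}{345}<\frac{25}{66}.
\end{gathered}
\end{equation}
The two estimated expressions decrease with $r$, and $\frac{16}{15}$, $\frac{128}{345}$ are their values at $r=3$.

\begin{df}[good variable]
A variable is \emph{good} in $p$ if it is $(\theta,c_\theta)$-controlled in $p$ for some $\theta\in\{0,\tau\}$.
\end{df}

We first prove an elementary inequality.

\begin{lem}\label{lem:ineq}
Let $0\leq\theta\leq\tau$, and let $\zeta_1,\dots,\zeta_r>\theta$ satisfy $\sum_l(\zeta_l-\theta)^{-1}\leq c_\theta$. Let $\beta_1,\dots,\beta_r\geq0$ have sum $1$, and let $0\leq\gamma\leq\frac56$. Then
\[
\sum_{l=1}^r\zeta_l\,\frac{1-\beta_l}{1+\gamma\beta_l}\geq r.
\]
\end{lem}
\begin{proof}
Put $u_l=(1-\beta_l)/(1+\gamma\beta_l)$ and $\lambda=(r-1)\theta/r$, so that $0\leq\lambda\leq\frac{24}{23r}$. By the Cauchy--Schwarz inequality $\sum u_l(\zeta_l-\theta)\geq(\sum\sqrt{u_l})^2/c_\theta$. We rewrite this as
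\begin{equation}\label{eq:CS}
\frac1r\sum u_l\zeta_l\geq\lambda\,\frac{\sum u_l}{r-1}+(1-\lambda)\Bigl(\frac{\sum\sqrt{u_l}}{r-1}\Bigr)^2.
\end{equation}
Let $E=\sum\beta_l(1-\beta_l)$. From $u_l\geq(1-\beta_l)(1-\gamma\beta_l)$ we get
\[
\sum u_l\geq r-1-\gamma E.
\]
Next, $(1-\beta_l)(1+\gamma\beta_l)=1-z_l$ with $z_l=(1-\gamma)\beta_l+\gamma\beta_l^2$. As $(1-z)^{-1/2}\geq1+z/2$ for $0\leq z<1$, we have $\sqrt{u_l}\geq(1-\beta_l)(1+z_l/2)$. This also holds if $\beta_l=1$. Furthermore,
\[
r\sum_l\beta_l^2(1-\beta_l)-E=\sum_{l<m}(\beta_l-\beta_m)^2(1-\beta_l-\beta_m)\geq0.
\]
Therefore
\[
\sum\sqrt{u_l}\geq r-1+\frac E2\Bigl(1-\gamma+\frac\gamma r\Bigr).
\]
Inserting both estimates in \eqref{eq:CS} and using $(1+\varepsilon)^2\geq1+2\varepsilon$, we obtain
\[
\frac1r\sum u_l\zeta_l\geq1+\frac E{r-1}\Bigl[(1-\lambda)\Bigl(1-\gamma+\frac\gamma r\Bigr)-\lambda\gamma\Bigr].
\]
The bracket decreases in $\lambda$ and in $\gamma$. For $\lambda=\frac{24}{23r}$ and $\gamma=\frac56$ it equals $\frac{(r-3)(23r+40)}{138r^2}\geq0$.
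\end{proof}

\begin{lem}\label{lem:step2}
Let $p$ be stable of degree exactly $r$ in $w_j$, and suppose that $w_j$ is good in $p$. Put $\tilde p=\partial_j^{r-1}p|_{w_j=0}$. Then $\bo\in\Ab(\tilde p)$. Moreover, every $w_i$ with $i\neq j$ that is good in $p$ is good in $\tilde p$.
\end{lem}
\begin{proof}
Let $w_j$ be $(\theta',c_{\theta'})$-controlled, where $\theta'\in\{0,\tau\}$. By Lemma \ref{lem:above}(ii) every point of $\Ab(p)$ lies in $\Ab(\partial_j^{r-1}p)$ and in $\Ab(\partial_j^rp)$. Thus $p(\bo+se_j)$ is a positive multiple of a product $\prod_{l=1}^r(s+d_l)$, with $d_l>\theta'$ and $\sum(d_l-\theta')^{-1}\leq c_{\theta'}$. Lemma \ref{lem:ineq} with $\gamma=0$ shows that $\sum d_l>r$. Now $\partial_j^{r-1}p(\bo+se_j)$ is a positive multiple of $rs+\sum d_l$, so it is positive for $s\geq-1$. Lemma \ref{lem:above}(i) yields $\bo\in\Ab(\tilde p)$.

Let $w_i$ be $(\theta,c_\theta)$-controlled, where $\theta\in\{0,\tau\}$, and put $y=\bo-\theta e_i$. By Lemma \ref{lem:det},
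\[
p(y+se_j+te_i)=p(y)\det(I+sJ+tA),\qquad J,A\succeq0.
\]
The polynomial $p(y+se_j)$ has degree $r$, so $J$ has rank $r$. In a suitable orthonormal basis
\[
J=\begin{pmatrix}J_1&0\\0&0\end{pmatrix},\qquad
A=\begin{pmatrix}A_1&C\\C^{T}&A_2\end{pmatrix},\qquad
J_1=\diag(\xi_1^{-1},\dots,\xi_r^{-1}),
\]
with all $\xi_l>0$. The second block may be empty. Let $\sigma=\tr A_1$. Write the diagonal entries of $A_1$ as $\sigma\beta_1,\dots,\sigma\beta_r$ with $\beta_l\geq0$ and $\sum\beta_l=1$, and put $\gamma=\theta\sigma$. The assumption on $w_i$ reads
\begin{equation}\label{eq:trace}
\sigma+\tr A_2\leq c_\theta.
\end{equation}
In particular $\gamma\leq\frac{16}{15}$ by \eqref{eq:const}. Hence the number
\[
\rho=\min\bigl(1,\tfrac{11}6-\gamma\bigr)
\]
is positive. We continue in three steps.

1) We first use the assumption on $w_j$. Since $\bo-\theta'e_j\in\Ab(p)$, the matrix $I+\theta A-sJ$ is invertible for $0\leq s\leq\theta'$. So $N=I+\theta A-\theta'J$ is positive definite. Put $\zeta_l=\xi_l(1+\gamma\beta_l)$. Then $\zeta_l-\theta'=\xi_lN_{ll}>0$. From $(N^{-1})_{ll}\geq1/N_{ll}$ we get
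\[
\sum_{l=1}^r\frac1{\zeta_l-\theta'}\leq\tr JN^{-1}=\Phi_j^p(\bo-\theta'e_j)\leq c_{\theta'}.
\]
So Lemma \ref{lem:ineq} applies to the $\zeta_l$. We claim that
\begin{equation}\label{eq:key}
\sum_l\xi_l(1-\rho\beta_l)=\sum_l\zeta_l\,\frac{1-\rho\beta_l}{1+\gamma\beta_l}\geq r.
\end{equation}
For $\gamma\leq\frac56$ we have $\rho=1$, and this is the statement of that lemma. For $\gamma>\frac56$ we have $\rho=\frac{11}6-\gamma<1$ and
\[
(1-\rho\beta_l)\bigl(1+\tfrac56\beta_l\bigr)-(1-\beta_l)(1+\gamma\beta_l)=\bigl(\gamma-\tfrac56\rho\bigr)\beta_l^2\geq0.
\]
Thus \eqref{eq:key} follows from the same lemma with $\frac56$ in place of $\gamma$.

2) Next we compute $\tilde p$ on the line $y+te_i$. For $t\geq0$ put
\[
M(t)=I+tA_1-t^2C(I+tA_2)^{-1}C^T,\qquad g(t)=\sum_{l=1}^r\xi_lM(t)_{ll}-r.
\]
Taking a Schur complement,
\[
\det(I+sJ+tA)=\det J_1\cdot\det(I+tA_2)\cdot\det\bigl(sI+J_1^{-1}M(t)\bigr).
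\]
Differentiating $r-1$ times in $s$, we find a constant $L>0$ with
\begin{equation}\label{eq:new}
\partial_j^{r-1}p(y+se_j+te_i)=L\det(I+tA_2)\bigl(r(s+1)+g(t)\bigr).
\end{equation}
By \eqref{eq:key},
\begin{equation}\label{eq:g}
g(0)=\sum\xi_l-r\geq\rho\sum\xi_l\beta_l>0,\qquad
g'(0)=\sigma\sum\xi_l\beta_l\leq\frac\sigma\rho\,g(0).
\end{equation}
So \eqref{eq:new} is positive for $t=0$ and $s\geq-1$. Lemma \ref{lem:above}(i) gives $y-e_j\in\Ab(\partial_j^{r-1}p)$. Consequently $\bo-\theta e_i\in\Ab(\tilde p)$, and $g(t)>0$ for all $t\geq0$.

The function $t^2/(1+\mu t)$ is convex on $[0,\infty)$ for every $\mu\geq0$. Diagonalizing $A_2$, we see that $g$ is concave. If $g'(t)>0$, then \eqref{eq:g} and concavity give $\sigma>0$ and
\[
g(t)\geq g(0)+tg'(t)\geq(\rho/\sigma+t)\,g'(t).
\]
Hence $g'(t)/g(t)\leq\sigma/(\rho+t\sigma)$, and this is trivially true if $g'(t)\leq0$. Using \eqref{eq:new} with $s=-1$ and then \eqref{eq:trace}, we obtain for all $t\geq0$
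\begin{equation}\label{eq:bound}
\Phi_i^{\tilde p}\bigl(\bo+(t-\theta)e_i\bigr)=\tr A_2(I+tA_2)^{-1}+\frac{g'(t)}{g(t)}\leq c_\theta-\sigma+\frac\sigma{\rho+t\sigma}.
\end{equation}

3) Suppose that $\gamma\leq\frac56$. Then $\rho=1$, and \eqref{eq:bound} with $t=0$ shows that $w_i$ is $(\theta,c_\theta)$-controlled in $\tilde p$.

Suppose that $\gamma>\frac56$. Then $\theta=\tau$, $\sigma>\frac5{6\tau}$ and $\rho+\tau\sigma=\frac{11}6$. By \eqref{eq:bound} with $t=\tau$ and by \eqref{eq:const},
\[
\Phi_i^{\tilde p}(\bo)\leq c_\tau-\frac5{11}\sigma<c_\tau-\frac{25}{66\tau}<c_0.
\]
So $w_i$ is $(0,c_0)$-controlled in $\tilde p$. In both cases $w_i$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz}]
If all $K_{ii}<q_r$, then by \eqref{eq:initial} and \eqref{eq:const} all $w_i$ are $(\tau,c_\tau)$-controlled in $p_0$. Applying Lemma \ref{lem:step2} for $j=1,\dots,n$ we get $\bo\in\Ab(p_n)$. Thus $q_r$ is $(r,r-1)$-admissible, and Proposition \ref{prop:reduction} completes the proof.
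\end{proof}

\begin{exm}
The second case in step 3) does occur. Let $r=3$, so that $\tau=\frac{12}{23}$, $c_\tau=\frac{92}{45}$ and $c_0=\frac43$. In $p=(w_1+w_2)^3$ both variables are $(\tau,c_\tau)$-controlled, as $\frac3{2-\tau}=\frac{69}{34}<\frac{92}{45}$. Removing $w_1$ gives $\tilde p=6w_2$. Here $w_2$ is no longer $(\tau,c_\tau)$-controlled, since $\frac1{1-\tau}=\frac{23}{11}>\frac{92}{45}$. It is $(0,c_0)$-controlled, because $\Phi_2^{\tilde p}(\bo)=1$.
\end{exm}

\begin{cor}\label{cor:feich}
Let $r\geq3$. Every Bessel sequence of unit vectors with bound $\frac{r+1}2$ can be partitioned into $r$ Riesz sequences with lower bound $\frac{r+1}2\,\kappa\bigl(q_r,\frac{r-1}{r+1}\bigr)>0$.
\end{cor}
\begin{proof}
Let $G$ be the Gram matrix. Then $P=I-\frac2{r+1}G$ is a positive contraction with constant diagonal $\frac{r-1}{r+1}<q_r$, and Theorem \ref{thm:riesz} applies.
\end{proof}

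\begin{cor}[cf.~\cite{CT}]\label{cor:three}
Every Bessel sequence of unit vectors with bound $2$, and in particular every unit norm $2$-tight frame, can be partitioned into three Riesz sequences with lower bound $10^{-5}$. Every projection with constant diagonal $\frac12$ can be paved by three blocks of norm at most $1-366^{-2}$.
\end{cor}
\begin{proof}
We have $q_3=\frac12+\frac1{366}$. Hence $\kappa(q_3,\frac12)=\frac12-\sqrt{\frac14-366^{-2}}\geq366^{-2}$, and $2\cdot366^{-2}>10^{-5}$. Now use Corollary \ref{cor:feich} and Theorem \ref{thm:riesz} with $r=3$.
\end{proof}

\section{Sharpness and applications - Examples}
The first two examples show how far the number of parts is from optimal.

\begin{exm}[Two blocks do not suffice, cf.~\cite{CEKP}]
Let $Q$ be a circulant projection of rank $m+1$ on $\CC^{2m+1}$. Its diagonal is constant and equal to $\frac{m+1}{2m+1}$. In any partition into two parts, one part $S$ has at least $m+1$ elements. The corresponding coordinate subspace meets the range of $Q$ nontrivially, so $\|Q[S]\|=1$. Put $P=\frac{2m+1}{2m+2}Q$. Then
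\[
\begin{pmatrix}P&\sqrt{P-P^2}\\\sqrt{P-P^2}&I-P\end{pmatrix}
\]
is a projection with constant diagonal $\frac12$, and each of its pavings by two blocks has a block of norm at least $\frac{2m+1}{2m+2}$. Thus the number three in Corollary \ref{cor:three} is best possible.
\end{exm}

\begin{exm}[Too few vectors]
Let $\delta>\frac1r$ and choose $d$ with $\frac d{rd-1}\leq\delta$. A circulant projection of rank $d$ on $\CC^{rd-1}$ is the Gram matrix of a Parseval frame in $\CC^d$ with squared norms at most $\delta$. This frame has fewer than $rd$ vectors, so it does not contain $r$ disjoint spanning sets. Hence the critical value of $\delta$ for partitions into $r$ frames lies between $\frac1{r+1}$ and $\frac1r$.
\end{exm}

We close with three direct applications.

\begin{exm}[Matrices with zero diagonal]
Let $H$ be Hermitian with zero diagonal and $\|H\|\leq1$. Theorem \ref{thm:riesz} for $\frac12(I+H)$ gives three blocks with $H[S_a]\preceq(1-10^{-5})I$. Doing the same for $-H$ and taking the common refinement, we pave $H$ by nine blocks of norm at most $1-10^{-5}$. We do not know whether three blocks suffice for this two-sided problem.
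\end{exm}

\begin{exm}[Exponentials]
Let $E\subseteq[0,1]$ have measure at least $\frac12$. The functions $e^{2\pi\mathrm{i}nx}$, $n\in\ZZ$, form a Parseval frame of $L^2(E)$ with squared norms $|E|$. If $G$ is their Gram matrix, Theorem \ref{thm:riesz} applies to $I-G$ with $r=3$ and $\delta=\frac12$. So $\ZZ$ is a union of three sets of frequencies, each giving a Riesz sequence in $L^2(E)$ with lower bound $366^{-2}$.
\end{exm}

\begin{exm}[Graphs]
Let $\Gamma$ be a connected graph with Laplacian $L_\Gamma$, in which every edge has effective resistance at most $\delta<\frac1{r+1}$. On the orthogonal complement of the constants, the vectors $L_\Gamma^{-1/2}(e_u-e_v)$ indexed by the edges $uv$ form a Parseval frame. Their squared norms are the effective resistances. By Corollary \ref{cor:frames}, $\Gamma$ is an edge-disjoint union of spanning subgraphs $\Gamma_1,\dots,\Gamma_r$ with $L_{\Gamma_a}\succeq\kappa(\frac1{r+1},\delta)\,L_\Gamma$.
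\end{exm}

\end{document}
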